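# Short proofs of the Müller–Tomilov theorems on joint numerical ranges and compressions of powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Müller and Tomilov's *Joint numerical ranges and compressions of powers of operators*. The spectral inclusion theorem follows from one finite perturbation, which replaces an infinite iteration. The two theorems on compressions of powers follow from one construction and one estimate, and we obtain both on the same subspace.

## 1. Results and previous work

Let $H$ be a complex Hilbert space, with inner product linear in the first variable. For $\mathcal T=(T_1,\dots,T_d)\in B(H)^d$ put
$$w(x)=(\langle T_1x,x\rangle,\dots,\langle T_dx,x\rangle)\in\mathbb C^d .$$
We use the following notation.

- The joint numerical range is $W(\mathcal T)=\{w(x):\|x\|=1\}$.
- The essential numerical range $W_e(\mathcal T)$ is the set of limits of $w(x_k)$ along orthonormal sequences $(x_k)$.
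- The point spectrum $\sigma_p(\mathcal T)$ is the set of joint eigenvalues.
- For a commuting tuple, $\sigma(\mathcal T)$ is the Harte spectrum. Thus $\lambda\notin\sigma(\mathcal T)$ means that $\sum L_j(T_j-\lambda_j)=\sum(T_j-\lambda_j)R_j=I$ for some $L_j,R_j\in B(H)$.
- For one operator, $\widehat\sigma(T)$ is the union of $\sigma(T)$ and the bounded components of its complement.

The open unit disc is $\mathbb D$ and the unit circle is $\mathbb T$.

**Theorem A.** *Let $\mathcal T\in B(H)^d$.*

*(i) $\operatorname{Int}\operatorname{conv}\bigl(W_e(\mathcal T)\cup\sigma_p(\mathcal T)\bigr)\subset W(\mathcal T)$.*

*(ii) If the $T_j$ commute, then $\operatorname{Int}\operatorname{conv}\sigma(\mathcal T)\subset W(\mathcal T)$.*

**Theorem B.** *Let $T\in B(H)$ satisfy $\mathbb D\subset\widehat\sigma(T)$. Let $C$ be an operator on a separable Hilbert space $K$ with $\|C\|<1$, and let $N\in\mathbb N$.*

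*(i) There is an isometry $V:K\to H$ with $V^*T^nV=C^n$ for $1\le n\le N$.*

*(ii) If $T^n\to0$ in the weak operator topology and $\varepsilon>0$, then $V$ can be chosen so that, in addition,*
$$\sup_{n\ge1}\|V^*T^nV-C^n\|\le\varepsilon,\qquad \lim_{n\to\infty}\|V^*T^nV-C^n\|=0 .$$

Theorem A is [1, Theorem 1.1]. In Theorem B put $L=VK$. The unitary $V:K\to L$ identifies $V^*T^nV$ with the compression of $T^n$ to $L$, so B(i) is [1, Theorem 1.3]. Since $\mathbb T\subset\sigma(T)$ implies $\mathbb D\subset\widehat\sigma(T)$, B(ii) contains [1, Theorem 1.2].

### Previous work

Wrobel [3] proved $\operatorname{conv}\sigma(\mathcal T)\subset\overline{W(\mathcal T)}$ for commuting tuples, using Zenger's lemma [4]. In [2], Müller and Tomilov proved $\operatorname{Int}W_e(\mathcal T)\subset W(\mathcal T)$ by successive approximation. They also proved the asymptotic theorem for $C=0$, extending a result of Hamdan on unitary operators. The case $N=1$ of B(i) follows from Bourin's pinching theorem [5].

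The full theorems were obtained in [1], building on [2]. I know of no later simplification. The recent paper [6], for example, still refers to [2] for the exact attainment of interior points of $W_e$.

### What is new

The contribution is the following simplification of the proofs.

| Result | Proof in [1] | Proof here |
|---|---|---|
| A(i) | An infinite iteration, with Zenger's lemma at every step, followed by a compactness argument | Finitely many vectors are chosen first, and their weights afterwards |
| A(ii) | Two theorems on the polynomial hull of the joint essential spectrum | A rightmost spectral point of one operator |
| B(i) | Results of [2], unitary dilation, the Weyl–von Neumann theorem, and an extension of a lemma of Pokrzywa | Expansion of the first $N$ powers of $C$ into small rank-one terms |
| B(ii) | Results of [2], unitary dilation, the spectral theorem, and two nested inductions with separate case analyses | The same expansion, one induction and one estimate |

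As a by-product, the exact and asymptotic conclusions hold for the same $V$. In [1] they are proved for different subspaces.

Several ingredients are borrowed, and we reprove them. Lemma 1 and its variational proof are the Hilbert space case of Zenger's lemma [4]. Lemma 2 and the use of the maximum principle in it come from [2], as does the idea of choosing vectors and time scales alternately. Lemma 3 uses the classical operator Poisson kernel and is related to the finite dilations surveyed in [7].

We assume only textbook facts, such as separation of convex sets, the maximum principle, uniform boundedness, and the fact that boundary points of the spectrum are approximate eigenvalues.

## 2. Two standard facts

**(F1)** *The following are equivalent for $p\in\mathbb C^d$:*

*(a) $p\in W_e(\mathcal T)$;*

*(b) $w(x_k)\to p$ for some weakly null sequence of unit vectors;*

*(c) for every finite $F\subset H$ and every $\delta>0$ there is a unit vector $x\perp F$ with $|w(x)-p|<\delta$.*

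Clearly (a) implies (b). Given (b), project $x_k$ onto $F^\perp$ and normalize. This changes $x_k$ by $o(1)$ in norm, which gives (c). Induction gives (a) from (c). Condition (c) also shows that $W_e(\mathcal T)$ is closed.

**(F2)** *Let $S\in B(H)$ and $z\in\partial\sigma(S)$. If $\ker(S-z)$ is zero or infinite-dimensional, then $\|(S-z)x_k\|\to0$ for some weakly null sequence of unit vectors.*

If the kernel is infinite-dimensional, take an orthonormal sequence in it. If it is zero, take any sequence of unit approximate eigenvectors. Its weak cluster points lie in the kernel, so it is weakly null.

## 3. Proof of Theorem A

**Lemma 1 (Zenger).** *Let $p_1,\dots,p_s\in\sigma_p(\mathcal T)$ be distinct, with joint eigenvectors $v_1,\dots,v_s$, and let $\alpha_1,\dots,\alpha_s\ge0$. Then some $v\in\operatorname{span}\{v_i\}$ satisfies $\|v\|^2=\sum\alpha_i$ and $w(v)=\sum\alpha_ip_i$.*

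*Proof.* Discard the indices with $\alpha_i=0$, and take $v=0$ if none remain. The $v_i$ are linearly independent, because they belong to distinct eigenvalues of a generic linear combination of the $T_j$. Hence the function
$$\Phi(c)=\Bigl\|\sum c_iv_i\Bigr\|^2-\sum\alpha_i\log|c_i|^2,\qquad c_i\in\mathbb C\setminus\{0\},$$
tends to $+\infty$ when some $|c_i|$ tends to $0$ or $\infty$. Let $c$ minimize $\Phi$, and put $v=\sum c_iv_i$.

Replacing one $c_i$ by $(1+t)c_i$, for small $t\in\mathbb C$, changes $\Phi$ by
$$2\operatorname{Re}\bigl(t(\langle c_iv_i,v\rangle-\alpha_i)\bigr)+O(|t|^2).$$
So $\langle c_iv_i,v\rangle=\alpha_i$ for all $i$. Therefore $\|v\|^2=\sum\alpha_i$ and $w(v)=\sum\langle c_iv_i,v\rangle p_i=\sum\alpha_ip_i$. ∎

**Proof of A(i).** Let $\lambda$ be an interior point of $G=\operatorname{conv}(W_e(\mathcal T)\cup\sigma_p(\mathcal T))$. Take a simplex in $G$ with $\lambda$ in its interior, and write each vertex as a finite convex combination. This gives distinct points $p_1,\dots,p_m\in W_e(\mathcal T)\cup\sigma_p(\mathcal T)$ whose convex hull contains a closed ball of radius $\delta>0$ about $\lambda$. Number them so that $p_i\in W_e(\mathcal T)$ exactly when $i>s$.

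For $i\le s$, let $v_i$ be a joint eigenvector for $p_i$, and put $q_i=p_i$. For $i=s+1,\dots,m$ in turn, use (F1) to choose a unit vector
$$v_i\perp\{v_l,\ T_jv_l,\ T_j^*v_l:\ l<i,\ 1\le j\le d\}$$
such that $q_i:=w(v_i)$ satisfies $|q_i-p_i|<\delta$.

For each unit vector $a\in\mathbb C^d$ we have $\max_i\operatorname{Re}\langle p_i-\lambda,a\rangle\ge\delta$, and so $\max_i\operatorname{Re}\langle q_i-\lambda,a\rangle>0$. Thus no hyperplane separates $\lambda$ from the $q_i$, and $\lambda$ is a convex combination $\sum\alpha_iq_i$.

Take $v$ from Lemma 1 for $\alpha_1,\dots,\alpha_s$, and put
$$x=v+\sum_{i>s}\sqrt{\alpha_i}\,v_i .$$
All cross terms between these summands vanish, both in $\|x\|^2$ and in $w(x)$. Hence $\|x\|^2=\sum\alpha_i=1$ and $w(x)=\sum\alpha_iq_i=\lambda$. ∎

If $\lambda\in\operatorname{Int}\operatorname{conv}W_e(\mathcal T)$, we may take $s=0$ and choose all the $v_i$ orthogonal to a given finite set. So the proof also shows:

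**(∗)** *If $\lambda\in\operatorname{Int}\operatorname{conv}W_e(\mathcal T)$ and $F\subset H$ is finite, then $w(x)=\lambda$ for some unit vector $x\perp F$.*

**Proof of A(ii).** The convex set $G$ has the same interior as its closure. By (i), it therefore suffices to show $\sigma(\mathcal T)\subset\overline G$. Fix $\lambda\in\sigma(\mathcal T)$ and a linear form $\ell(p)=\sum a_jp_j$ on $\mathbb C^d$. By separation, it suffices to find $p\in G$ with $\operatorname{Re}\ell(p)\ge\operatorname{Re}\ell(\lambda)$.

Put $S=\sum a_jT_j$. Then $\ell(\lambda)\in\sigma(S)$, since otherwise $L_j=R_j=a_j(S-\ell(\lambda))^{-1}$ would give $\lambda\notin\sigma(\mathcal T)$. Let $z\in\sigma(S)$ have maximal real part. Then $z\in\partial\sigma(S)$, and it is enough to find $p\in G$ with $\ell(p)=z$.

If $\ker(S-z)$ is nonzero and finite-dimensional, the commuting operators $T_j$ leave it invariant and so have a joint eigenvector in it. Let $p$ be the corresponding joint eigenvalue.

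Otherwise take $(x_k)$ from (F2), and let $p$ be a subsequential limit of $w(x_k)$. Then $p\in W_e(\mathcal T)$ by (F1), and $\ell(p)=\lim\langle Sx_k,x_k\rangle=z$. ∎

## 4. Proof of Theorem B

We need one lemma about $T$ and one about $C$.

**Lemma 2.** *Let $T\in B(H)$, let $\lambda\in\Omega:=\operatorname{Int}\widehat\sigma(T)$, let $N\in\mathbb N$, and let $F\subset H$ be finite. There is a unit vector $u\perp F$ with $\langle T^nu,u\rangle=\lambda^n$ for $1\le n\le N$.*

*Proof.* Put $\mathcal T=(T,\dots,T^N)$ and $\gamma(z)=(z,\dots,z^N)$. Then $\gamma(\lambda)\in\operatorname{Int}\operatorname{conv}\gamma(\partial\Omega)$. Otherwise separation would give a nonconstant polynomial $g$ with $\operatorname{Re}g\le\operatorname{Re}g(\lambda)$ on $\partial\Omega$, contrary to the maximum principle. By (∗), it remains to show that $\gamma(\partial\Omega)\subset W_e(\mathcal T)$.

We have $\partial\Omega\subset\partial\widehat\sigma(T)\subset\partial\sigma(T)$. No point $z$ of $\partial\Omega$ is isolated in $\partial\Omega$. If it were, a punctured disc about $z$ would lie in $\Omega$ by connectedness. The whole disc would then lie in $\widehat\sigma(T)$, giving $z\in\Omega$.

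So each $z\in\partial\Omega$ is a limit of distinct points $z_k\in\partial\sigma(T)$. After passing to a subsequence, one of two cases holds.

- No $z_k$ is an eigenvalue of $T$. Then $\gamma(z_k)\in W_e(\mathcal T)$ by (F2) and (F1). Since $W_e(\mathcal T)$ is closed, it contains $\gamma(z)$.
- Every $z_k$ is an eigenvalue of $T$. Applying Gram–Schmidt to corresponding eigenvectors gives an orthonormal sequence $(x_k)$ with $(T^n-z_k^n)x_k\in\operatorname{span}\{x_1,\dots,x_{k-1}\}$ for all $n$. Hence $w(x_k)=\gamma(z_k)\to\gamma(z)$. ∎

**Lemma 3.** *Let $C$ act on a separable Hilbert space $K$. Let $r>\|C\|$, $N\in\mathbb N$ and $\delta>0$. There are numbers $\lambda_k$ with $|\lambda_k|=r$, and vectors $f_k\in K$ with $\|f_k\|\le\delta$ and $\|f_k\|\to0$, such that*
$$\langle C^nx,y\rangle=\sum_{k=1}^\infty\lambda_k^n\langle x,f_k\rangle\langle f_k,y\rangle\qquad(x,y\in K,\ 0\le n\le N).\tag{1}$$

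*Proof.* Put $A=C/r$. For $z\in\mathbb T$,
$$I+\sum_{m\ge1}\bigl(z^{-m}A^m+z^mA^{*m}\bigr)=(I-zA^*)^{-1}(I-A^*A)(I-\bar zA)^{-1}\ge\tfrac14(1-\|A\|^2)I .$$
The series converges in norm, uniformly in $z$. So for some $h\ge N$, its partial sum $P(z)$ over $m\le h$ is positive for all $z\in\mathbb T$.

Put $q=2h+1$. For $0\le n\le N$, averaging $z^nP(z)$ over the $q$-th roots of unity extracts its constant term, which is $A^n$. Thus
$$C^n=\sum_{\omega^q=1}(r\omega)^n\,\frac{P(\omega)}q\qquad(0\le n\le N).$$
Let $(b_i)$ be an orthonormal basis of $K$. By Parseval's identity, the countably many pairs
$$(\lambda,f)=\bigl(r\omega,\ (P(\omega)/q)^{1/2}b_i\bigr)$$
satisfy (1), with absolute convergence. List them in a sequence, adding pairs $(r,0)$ if there are only finitely many.

Finally, replace the $l$-th pair $(\lambda,f)$ by $m_l$ copies of $(\lambda,f/\sqrt{m_l})$, where $m_l$ is so large that $\|f\|/\sqrt{m_l}\le\delta/l$. This preserves (1) and gives the required bounds. ∎

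**Proof of Theorem B.** Fix $r$ with $\|C\|<r<1$. For (i) alone, put $\delta=1$. For (ii), put
$$M=1+\sup_n\|T^n\|,\qquad\delta=\frac{\varepsilon}{2M+2};$$
here $M<\infty$ by uniform boundedness. Increase $N$ so that $2r^N\le\delta$, and take $\lambda_k$ and $f_k$ from Lemma 3.

Let $(e_k)$ be the standard basis of $\ell^2$, let $P_k$ be the orthogonal projection onto $\mathbb Ce_k$, and let $D=\operatorname{diag}(\lambda_k)$. By (1), the map $J:K\to\ell^2$ given by $Jx=(\langle x,f_k\rangle)_k$ is an isometry, and
$$J^*D^nJ=C^n\quad(0\le n\le N),\qquad\|P_kJ\|=\|f_k\|.\tag{2}$$

*The construction.* We choose unit vectors $u_1,u_2,\ldots\in H$ and integers $N=n_0<n_1<\cdots$ alternately. At step $k$, Lemma 2 gives a unit vector $u_k$ such that
$$\langle T^nu_k,u_k\rangle=\lambda_k^n,\qquad u_k\perp T^nu_j,\ T^{*n}u_j\qquad(j<k,\ 0\le n\le n_{k-1}).\tag{3}$$
For (i) alone, take any $n_k>n_{k-1}$. For (ii), note that the $k\times k$ matrix
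$$\bigl(\langle T^nu_j,u_i\rangle-\langle D^ne_j,e_i\rangle\bigr)_{i,j\le k}\tag{4}$$
tends to zero as $n\to\infty$. Choose $n_k>n_{k-1}$ so that its norm is at most $\delta/(k+1)$ for all $n>n_k$.

By (3) with $n=0$, the $u_k$ are orthonormal. Define an isometry $U:\ell^2\to H$ by $Ue_k=u_k$, and put
$$V=UJ,\qquad E_n=U^*T^nU-D^n .$$
Then $V$ is an isometry, and
$$V^*T^nV-C^n=J^*E_nJ+(J^*D^nJ-C^n).\tag{5}$$
The upper left $k\times k$ corner of $E_n$ is the matrix (4). Condition (3) says that
$$\langle E_ne_j,e_i\rangle=0\quad\text{whenever }n\le n_{\max(i,j)-1}.\tag{6}$$
In particular, $E_n=0$ for $n\le N$. Together with (2) and (5), this proves (i).

*The estimate.* In case (ii), let $n>N$, and take the $k\ge1$ with $n_{k-1}<n\le n_k$. By (6), $E_n$ vanishes outside its upper left $k\times k$ corner. Put $Q=P_1+\dots+P_{k-1}$ and split off the last column and row of this corner:
$$E_n=QE_nQ+E_nP_k+P_kE_nQ .$$
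Since $n>n_{k-1}$, we have $\|QE_nQ\|\le\delta/k$ (for $k=1$, $Q=0$). Each of the other two terms has $P_k$ as an outer factor, and $\|E_n\|\le M$. By (2), each therefore contributes at most $M\|f_k\|$ to $\|J^*E_nJ\|$. Finally, $\|J^*D^nJ-C^n\|\le2r^n$. So (5) gives
$$\|V^*T^nV-C^n\|\le\frac\delta k+2M\|f_k\|+2r^n .$$
The right side is at most $(2M+2)\delta=\varepsilon$. It tends to zero as $n\to\infty$, because then $k\to\infty$. This proves (ii). ∎
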